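\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\Pic}{\textnormal{Pic}}

\begin{document}
\title{\textbf{Base-Point-Free Pencils on Arbitrary Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every smooth complex projective curve $X$ of genus $g$, we determine which integers $d\ge 3(g+1)/4$ are degrees of rational functions on $X$. The Castelnuovo--Severi inequality for double covers turns out to be the only obstruction: in this range $X$ has an indecomposable function of degree $d<g$ if and only if it is not a double cover of a curve of genus at most $(g-d)/2$. For large $g$, and apart from double covers of curves of small genus, we also prove that the functions of a given degree $d\ge 39g/40$ form an irreducible family. As an application, every curve that is not a double cover of a curve of genus less than $g/8$ has a plane model of degree at most $11g/12+8$.
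\end{abstract}

\section{Introduction}

By the existence theorem of Brill--Noether theory, every curve $X$ of genus $g$ carries pencils of every degree $d\ge g/2+1$; see~\cite{ACGH}. The theorem gives no control over base points, and so it does not say whether $X$ has a rational function of degree exactly $d$. The degrees that occur form the \emph{L\"uroth semigroup} of $X$, introduced in~\cite{MH}. It contains all $d\ge g+1$. Below the genus there is a classical obstruction: if $X$ is a double cover of a curve of genus $h$, then every function of degree $d\le g-2h$ factors through the cover. One is led to ask whether this is the only obstruction for all $d\ge cg$, where $c<1$ is an absolute constant.

Base-point-free pencils have been studied in detail for special classes of curves, among them smooth plane curves~\cite{GR,Co} and general $k$-gonal curves~\cite{CKM94}. For a double cover with $g\ge 8h-4$, Keem and Ohbuchi~\cite{KO} showed that all degrees $d\ge g-2h+1$ occur for functions that do not factor through the cover. Less is available for arbitrary curves. Coppens, Keem and Martens~\cite{CKM92} refined the dimension theorems of Martens and Mumford, and proved that a curve whose primitive linear series have a bounded number of Clifford indices is a double cover once its genus is large. Keem and Martens~\cite{KM} reached the same conclusion for curves whose smallest plane model has degree $g+2-t$, with $g$ large in terms of $t$. The curves for which the variety of pencils of degree $g-1$ is reducible were classified by Teixidor~\cite{Te}. To our knowledge, existence and irreducibility on an arbitrary curve have so far been established only when $g-d$ is small compared with $g$.

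\paragraph{Our Contribution.} We answer the above question affirmatively, with $c=3/4$ up to an additive constant and with no restriction on the curve. The main difficulty is that on a special curve the pencils with base points can form many families of more than the expected dimension, whose classes are not known.

Section~\ref{S-Prelim} introduces a compactification of the space of functions and some relations in its cohomology, of the type found by Macdonald~\cite{Mac} for symmetric products.

In Section~\ref{S-Exist} we prove the existence theorem, which lists all gaps $d\ge 3(g+1)/4$ of the L\"uroth semigroup of any curve. As in~\cite{KO}, the argument is enumerative. We do not, however, compute the classes of the unwanted families. We exhibit a single cohomology class that vanishes on all of them and has nonzero integral over the virtual fundamental class. Examples show that the constant $3/4$ cannot be replaced by one smaller than $2/3$.

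Section~\ref{S-Irred} is devoted to irreducibility, which we establish for $d\ge 39g/40$ and $g$ large. Here the same relations are combined with polynomial interpolation and the Hodge index theorem. Finally, in Section~\ref{S-Plane} we derive a bound on the degree of plane models, which gives a version of the Keem--Martens theorem in an explicit linear range.

\section{Pencils and Their Parameter Spaces}\label{S-Prelim}

Throughout, $X$ is a smooth connected projective curve of genus $g\ge2$ over $\C$, with canonical bundle $K$, Jacobian $J$ and symmetric products $X^{(b)}$. A \textbf{double cover} is a morphism of degree two onto a smooth curve. We write $[a]=\{1,\ldots,a\}$ and
\[
 n_d:=2d-g+1 .
\]
Let $H_d=H_d(X)$ be the scheme of morphisms $f:X\to\PP^1$ of degree $d$, so that $H_0=\PP^1$. With $L_f:=f^*\mO(1)$, the tangent space of $H_d$ at $f$ is $H^0(L_f^2)$.

\begin{definition}
A map $f\in H_d$ is \textbf{unobstructed} if $H^1(L_f^2)=0$. A nonconstant $f$ is \textbf{indecomposable} if it is not a composition of two maps of degree at least two. We call $f$ \textbf{exceptional} if it is obstructed or decomposable. In particular, constant maps are exceptional.
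\end{definition}

We will use the Castelnuovo--Severi inequality~\cite{Ac}: if two maps from $X$, of degrees $d_1,d_2$, onto curves of genera $g_1,g_2$ generate the field $\C(X)$, then
\begin{equation}\label{e-CS}
 g\le d_1g_1+d_2g_2+(d_1-1)(d_2-1).
\end{equation}

\begin{definition}
Let $Q_d=Q_d(X)$ be the projective scheme of pairs $(L,s)$ up to isomorphism, where $L\in\Pic^d(X)$ and $s=(s_1,s_2)\in H^0(L)^2$ is nonzero. It is the Quot scheme of subsheaves $L^{-1}\subseteq\mO^2$; see~\cite{BDW}. A point of $Q_d$ amounts to a \textbf{moving part} $f\in H_e$ and a \textbf{base divisor} $B\in X^{(d-e)}$, for some $0\le e\le d$. Adding base points defines finite morphisms
\[
 \alpha:Q_e\times X^{(b)}\longrightarrow Q_{e+b}.
\]
\end{definition}

The scheme $H_d$ is the open part of $Q_d$ where $B=0$. The obstruction space at $(f,B)$ is $H^1(L_f^2(B))$. Hence
\begin{equation}\label{e-smooth}
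 \text{$Q_d$ is smooth of dimension $n_d$ at every point with unobstructed moving part.}
\end{equation}

Cohomology is taken with rational coefficients. Let $\mL$ be the universal line bundle on $Q_d\times X$ and let $x$ be the class of its restriction to $Q_d\times\{P\}$. Let $y$ be the class of the divisor $P+X^{(b-1)}$ on $X^{(b)}$. Choose a symplectic basis $\xi_i,\xi_i'$, $i\in[g]$, of $H^1(X)=H^1(J)$ and put $\sigma_i=\xi_i\xi'_i$. The theta class is $\theta=\sum_i\sigma_i$. We use the same symbols for the pullbacks of these classes to $Q_d$ and $X^{(b)}$. Then
\[
 \alpha^*x=x\otimes1+1\otimes y,\qquad \alpha^*\xi=\xi\otimes 1+1\otimes\xi\quad\text{for }\xi\in H^1(J).
\]

\begin{remark}\label{R-embed}
For $D\ge2g-1$ we have $X^{(D)}=\PP(E)$ and $Q_D=\PP(E\oplus E)$, where $E$ is the Picard bundle, of rank $D-g+1$ and with $c_1(E)=-\theta$. As $y$ is ample~\cite[Ch.~VII]{ACGH}, so is $x$. Moreover, $K_{Q_D}\equiv2\theta-2(D-g+1)x$.

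For $d<D$, adding $D-d$ distinct base points $P_i$ identifies $Q_d$ with the zero scheme in $Q_D$ of the $2(D-d)$ sections $s_1(P_i),s_2(P_i)$. Each is a section of a line bundle of class $x$. Thus all components of $Q_d$ have dimension at least $n_d$, and $x^{2(D-d)}\cap[Q_D]$ is represented by a cycle of dimension $n_d$ supported on $Q_d$; see~\cite[Sec.~14.1]{Fu}.
\end{remark}

For $I\subseteq[g]$ define
\[
 \sigma_I:=\prod_{i\in I}\sigma_i,\qquad \Phi_I:=\prod_{i\in I}(x-\sigma_i).
\]
The first part of the next lemma is due to Macdonald~\cite{Mac} in the case of symmetric products. The lemma also holds in genus one, with the same proof.

\begin{lemma}\label{L-rel}
Let $(T,z,c)$ be either $(X^{(b)},y,1)$ or $(Q_D,x,2)$ with $D\ge2g-1$.
\begin{enumerate}
\item[(a)] Let $I_1,I_2\subseteq[g]$ be disjoint and $\zeta_i\in\{\xi_i,\xi_i'\}$. The class
$z^u\prod_{i\in I_1}\zeta_i\prod_{i\in I_2}(z-c\sigma_i)$
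is zero if its \textbf{weight} $u+|I_1|+2|I_2|$ exceeds $\dim T$.
\item[(b)] If $u+|I|=n_D$, then $\int_{Q_D}x^u\Phi_I=2^{g-|I|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $H^*(T)$ is generated by $z$ and $H^1(J)$. For $\beta\in H^*(J)$ such that $\beta z^j$ has top degree, we have
\[
 \int_T\beta z^j=\int_J\beta\exp(c\theta)=\int_J\beta\prod_{i=1}^g(1+c\sigma_i).
\]
For $c=1$ this is Poincar\'e's formula, and the case $c=2$ follows by multiplicativity of Segre classes. So we integrate by setting $z=1$ and applying, for each $i$, the functional $1\mapsto c$, $\sigma_i\mapsto1$, $\xi_i,\xi_i'\mapsto0$. This gives (b).

A monomial that pairs nontrivially with the class in (a) must contain the partner of $\zeta_i$ for each $i\in I_1$, and $\sigma_i$ for each $i\in I_2$. The product then has degree at least twice the weight. Hence (a) follows from Poincar\'e duality.
\end{proof}

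\begin{lemma}\label{L-vanish}
Let $S\subseteq Q_e$ be a closed subvariety of dimension $p$, and let $I,I'\subseteq[g]$ be disjoint. If $u+|I'|+2|I|>b+2p$, then $\alpha^*(x^u\sigma_{I'}\Phi_I)$ vanishes on $S\times X^{(b)}$.
\end{lemma}

\begin{proof}
Writing $\sigma_i=x-(x-\sigma_i)$ for $i\in I'$, we reduce to $I'=\emptyset$. Expand the pullback by means of
\begin{equation}\label{e-expand}
 \alpha^*(x-\sigma_i)=(x-\sigma_i)\otimes1\;-\;(\xi_i\otimes\xi_i'-\xi_i'\otimes\xi_i)\;+\;1\otimes(y-\sigma_i).
\end{equation}
Each term has the form $\pm\beta\otimes\gamma$, where $\gamma$ is a class as in Lemma~\ref{L-rel}(a) of weight at least $u+2|I|-\deg\beta$. If $\deg\beta>2p$, then $\beta=0$ on $S$. Otherwise the weight of $\gamma$ exceeds $b$, and $\gamma=0$.
\end{proof}

Since $\alpha$ is finite, a class whose pullback vanishes on $S\times X^{(b)}$ has integral zero over every subvariety of $\alpha(S\times X^{(b)})$.

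\section{Existence of Pencils}\label{S-Exist}

We begin with the statements. They are proved in Subsection~\ref{sub:proofs}, and Subsection~\ref{sub:compar} examines how far they can be improved.

\begin{theorem}[\textbf{Existence Theorem}]\label{th:exist}
Let $3(g+1)/4\le d\le g-1$. The following are equivalent:
\begin{enumerate}
\item[(1)] $X$ has an indecomposable function of degree $d$;
\item[(2)] $X$ has an indecomposable unobstructed function of degree $d$;
\item[(3)] $X$ is not a double cover of a curve of genus at most $(g-d)/2$.
\end{enumerate}
If these hold, then every component of $H_d$ is generically smooth of dimension $2d-g+1$, unless all its members factor through one double cover.
\end{theorem}

\begin{corollary}[\textbf{Gaps of the L\"uroth Semigroup}]\label{cor:luroth}
An integer $d\ge3(g+1)/4$ fails to be the degree of a function on $X$ if and only if $d$ is odd and $X$ is a double cover of a curve of genus at most $(g-d)/2$.
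\end{corollary}

The geometric input is the following estimate. Its proof combines the inequality of Martens~\cite[Ch.~IV]{ACGH} with that of Accola, Griffiths and Harris~\cite{Ha}, in the spirit of the dimension theorems of~\cite{CKM92}.

\begin{proposition}[\textbf{Dimension Bound}]\label{P-dim}
Suppose that $X$ is not hyperelliptic and $0\le e\le g-1$. Let $S\subseteq H_e$ be an irreducible locally closed set of exceptional maps, of dimension $p$. Then one of the following holds:
\begin{enumerate}
\item[(a)] $p\le(2e+5)/3$;
\item[(b)] all members of $S$ factor through one double cover $\pi:X\to Y$, and $p\le e-h+1$, where $h\ge1$ is the genus of $Y$.
\end{enumerate}
\end{proposition}

\subsection{Proofs of the Existence Results}\label{sub:proofs}

\begin{proof}[Proof of Proposition~\ref{P-dim}]
The case $e=0$ is clear. The field $\C(X)$ has only countably many subfields of positive genus. Thus the decomposable members of $S$ fall into countably many constructible classes: one for each such subfield, and one for each way of writing $e=ml$ as a product of degrees of maps $X\to\PP^1\to\PP^1$. Either one class is dense in $S$, or the very general member of $S$ is indecomposable.

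\smallskip
\noindent\underline{Case 1:} A dense set of members factors through a fixed map $X\to Y$ of degree $m\ge2$, where $Y$ has genus $h\ge1$. Then all members do, since the image of $Q_{e/m}(Y)$ in $Q_e$ is closed. Put $l=e/m$. By Clifford's theorem and Riemann--Roch, the tangent spaces of $H_l(Y)$ have dimension at most $\max\{l+1,\,2l-h+1\}$. This gives (a) if $m\ge3$, and (a) or (b) if $m=2$.

\smallskip
\noindent\underline{Case 2:} A dense set of members has the form $\varphi\circ\psi$, with $\psi\in H_m$ and $\varphi:\PP^1\to\PP^1$ of degree $l\ge2$. As $X$ is not hyperelliptic, $m\ge3$, and Clifford's theorem gives $h^0(L_\psi^2)\le m$. Therefore $p\le m+(2l+1)-3$. This is at most $2ml/3+1$, because $(2l-3)(m-3)\ge0$.

\smallskip
\noindent\underline{Case 3:} The very general $f\in S$ is indecomposable, and hence obstructed. Put $L=L_f$ and $h^0(L)=r+1$. Shrink $S$ so that $h^0(L)$ and $h^0(L^2)$ are constant, and let $w$ be the dimension of the image of $S$ in $\Pic^e(X)$. Then $p\le w+2r+1$.

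If $r\ge2$, then $|L|$ maps $X$ birationally onto its image, since $f$ is indecomposable. By the general position theorem, $A=L(-\Gamma)$ is a base-point-free complete pencil for general $\Gamma\in X^{(r-1)}$. This is also true for $r=1$. The bundle $A$ determines $(L,\Gamma)$ up to finitely many choices, because $\Gamma$ lies in the base divisor of the nonempty system $|K-A|$. The pencils $A$ thus yield a family of functions of dimension $w+(r-1)+3$. General double points impose independent conditions on $|L^2|$, so comparison with the tangent space gives
\begin{equation}\label{e-AGH}
 w+r+2\le h^0(L^2(-2\Gamma))=h^0(L^2)-2(r-1),\quad\text{that is,}\quad w\le h^0(L^2)-3r .
\end{equation}
The bundles $L^2$ also move in a family of dimension $w$. Its tangent spaces are annihilated by the image of $H^0(L^2)\otimes H^0(K\otimes L^{-2})\to H^0(K)$. Both factors are nonzero, so this image has dimension at least $h^0(L^2)+h^1(L^2)-1$. By Riemann--Roch,
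\begin{equation}\label{e-Martens}
 w\le 2e-2h^0(L^2)+2 .
\end{equation}
Adding twice~\eqref{e-AGH} to~\eqref{e-Martens} gives $3w+6r\le2e+2$, whence $3p\le2e+5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Clearly (2) implies (1). An indecomposable function of degree $d\ge3$ does not factor through a double cover of a curve of genus $h$. Hence~\eqref{e-CS} gives $g\le2h+d-1$, and so (1) implies (3).

Assume (3), so that $X$ is not hyperelliptic. Put $n=n_d$. The hypothesis on $d$ gives
\begin{equation}\label{e-num}
 n\le g,\qquad 3n\ge2d+6,\qquad 2n>g,\qquad g-d\le(g-3)/4 .
\end{equation}
Every component of $H_d$ has dimension at least $n>(2d+5)/3$. The last assertion of the theorem therefore follows from Proposition~\ref{P-dim} and~\eqref{e-smooth}. We now suppose that (2) fails and derive a contradiction.

\smallskip
\noindent\underline{Step 1: Choosing the Basis.}
By~\eqref{e-CS} and~\eqref{e-num}, $X$ admits at most one double cover $\pi_0:X\to Y_0$ onto a curve of genus $h_0\le g-d$, up to isomorphism of $Y_0$. If there is none, take any symplectic basis. Otherwise, let $a_i,a_i'$ be a symplectic basis of $H^1(Y_0)$. Put $\xi_i=\pi_0^*a_i$ and $\xi_i'=\frac12\pi_0^*a_i'$ for $i\in[h_0]$, and complete these to a symplectic basis of $H^1(X)$. Note that $h_0\le n$.

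Pulling back line bundles and sections gives injective maps $Q_l(Y_0)\to Q_{2l}$. These preserve $x$ and act on $H^1$ of the Jacobians by $\pi_{0*}$. Consequently
\begin{equation}\label{e-restrict}
 \xi_i\mapsto2a_i,\ \ \xi_i'\mapsto a_i'\ \text{ for }i\le h_0,\qquad \xi_i,\xi_i'\mapsto0\ \text{ for }i>h_0 .
\end{equation}

Put $\Phi=\Phi_{[n]}$. By Lemma~\ref{L-rel}(b) we have $\int_{Q_D}x^{2(D-d)}\Phi=2^{g-n}\ne0$. By Remark~\ref{R-embed}, there is then a subvariety $W\subseteq Q_d$ of dimension $n$ with
\begin{equation}\label{e-nonzero}
 \int_W\Phi\ne0 .
\end{equation}
The moving parts of general points of $W$ form an irreducible set $S\subseteq H_e$, of dimension $p$ say. With $b=d-e$ we have $W\subseteq\alpha(\overline S\times X^{(b)})$, and so $n\le p+b$. If $S$ contained a map that is not exceptional, then $n\le n_e+b=n-b$. This would force $b=0$, and (2) would hold. Hence Proposition~\ref{P-dim} applies to $S$. We show that $\alpha^*\Phi$ vanishes on $\overline S\times X^{(b)}$ in all cases, contradicting~\eqref{e-nonzero}. By Lemma~\ref{L-vanish}, this is so whenever $b+2p<2n$.

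\smallskip
\noindent\underline{Step 2: Small Families.}
Suppose $p\le(2e+5)/3$. Then $b\ge1$ by~\eqref{e-num}, and
\[
 b+2p\le d+\frac{e+10}{3}\le\frac{4d+9}{3}<2n .
\]
Suppose instead that we are in case (b) of the proposition. Then
\begin{equation}\label{e-caseb}
 b+2p\le 2d-2h+2-b,
\end{equation}
which is less than $2n$ if $h>g-d$.

\smallskip
\noindent\underline{Step 3: The Remaining Double Cover.}
It remains to treat case (b) with $\pi=\pi_0$ and $h=h_0$. Put $l=e/2$ and $l'=\max\{l,2h-1\}$. We claim that the pullback of $\Phi$ to $Q_l(Y_0)\times X^{(b)}$ vanishes if
\begin{equation}\label{e-claim}
 n+h-b>2l'-h+1 .
\end{equation}
Expand it by~\eqref{e-expand}. A term corresponds to a partition $[n]=I_2\cup I_1\cup I_0$, according to whether the first, middle or last summand is chosen. For the term to be nonzero we need $I_1\subseteq[h]$, by~\eqref{e-restrict}, and $|I_1|+2|I_0|\le b$, by Lemma~\ref{L-rel}(a). Up to a scalar, its factor on $Q_l(Y_0)$ is
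\[
 x^{|I_2\setminus[h]|}\prod_{i\in I_1}\zeta_i\prod_{i\in I_2\cap[h]}(x-2a_ia_i'),\qquad \zeta_i\in\{a_i,a_i'\}.
\]
This is the restriction of a class on $Q_{l'}(Y_0)$ of weight
\[
 |I_1|+|I_2|+|I_2\cap[h]|\ \ge\ (n-|I_0|)+(h-|I_1|-|I_0|)\ \ge\ n+h-b .
\]
Since $\dim Q_{l'}(Y_0)=2l'-h+1$, the claim follows from Lemma~\ref{L-rel}(a) applied to $Y_0$.

If $l'=l$, then~\eqref{e-claim} reads $2h>g-d$, which is exactly hypothesis (3). If $l'=2h-1$, then~\eqref{e-claim} reads $b\le n-2h$. When this fails,~\eqref{e-caseb} and~\eqref{e-num} give $b+2p\le2d-n+1=g<2n$. All cases are now covered.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:luroth}]
Every $d\ge g+1$ occurs. The degree $d=g$ occurs unless $X$ is hyperelliptic and $g$ is odd; for non-hyperelliptic $X$, project the canonical curve from $g-2$ general points. Now let $d\le g-1$. By Theorem~\ref{th:exist} we may assume that $X$ is a double cover of a curve $Y$ of genus $h\le(g-d)/2$. By~\eqref{e-CS}, all functions of degree $d$ come from $Y$, so there are none if $d$ is odd. If $d$ is even, then $d/2\ge h+1$, and $Y$ has a function of degree $d/2$.
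\end{proof}

\subsection{Comparisons}\label{sub:compar}

For a double cover with $g\ge8h-1$, Theorem~\ref{th:exist} produces indecomposable functions of all degrees from $g-2h+1$ to $g-1$. This agrees with~\cite{KO}, where the genus bound for double covers is slightly better. Trigonal curves show the limits of the theorem.

\begin{example}\label{E-dim}
Let $\psi:X\to\PP^1$ have degree three and let $d=3l<3g/4$. The functions $\varphi\circ\psi$ with $\deg\varphi=l$ form a family of dimension $2l+1>2d-g+1$. So the range for the dimension statement in Theorem~\ref{th:exist} is optimal up to an additive constant.
\end{example}

\begin{example}\label{E-cyclic}
Let $X$ be the curve $v^3=F(u)$, with $F$ squarefree of degree $3a$, so that $g=3a-2$. Let $f\notin\C(u)$ have degree $d$, and write $u_*L_f=\mO(e_1)\oplus\mO(e_2)\oplus\mO(e_3)$ with $e_1\le e_2\le e_3$. Then $e_1+e_2+e_3=d-3a$. The two sections defining $f$ are independent over $\C(u)$, so $e_2\ge0$. Multiplication by $v$ is a map $u_*L_f\to u_*L_f\otimes\mO(a)$. It preserves no proper nonzero subbundle, since $X$ is irreducible. Hence $e_1\ge e_2-a$, and $d\ge2a$.

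Thus no integer $d<2(g+2)/3$ that is prime to $3$ is the degree of a function on $X$. By~\eqref{e-CS}, $X$ is not a double cover of a curve of genus less than $(g-2)/2$. The constant $3/4$ in Corollary~\ref{cor:luroth} therefore cannot be lowered below $2/3$.
\end{example}

\section{Irreducibility}\label{S-Irred}

In this section we show that, in a smaller but still linear range, $H_d$ has a single component. We have not tried to optimize the constant.

\begin{theorem}[\textbf{Irreducibility Theorem}]\label{th:irred}
There is an absolute constant $g_0$ with the following property. Let $g\ge g_0$, and suppose that $X$ is not a double cover of a curve of genus at most $g/40+1$. Then for every $d\ge39g/40$, the scheme $H_d$ is nonempty, irreducible and generically smooth of dimension $2d-g+1$.
\end{theorem}

For $d\ge2g-1$ the statement is clear from Remark~\ref{R-embed}. The other degrees are reached by descending induction, for which we need four lemmas.

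\begin{notation}
In this section $X$ is as in Theorem~\ref{th:irred} and $g$ is large. Put $t=\lfloor g/40\rfloor$ and $M=2t+5$. Let $g-t\le d\le2g-2$ and $n=n_d$. We regard $Q_d$ as a subscheme of $Q_D$, where $D=2g-1$. For a cycle $W$ of dimension $m$ and $0\le k\le\min\{m,g\}$, define
\[
 w_k(W):=\frac{1}{g(g-1)\cdots(g-k+1)}\int_Wx^{m-k}\theta^k,\qquad \deg W:=w_0(W).
\]
These numbers are nonnegative if $W$ is effective, since $x$ and $\theta$ are nef.
\end{notation}

\begin{lemma}\label{L-poly}
Let $W\subseteq Q_d$ be a subvariety of dimension $m\ge n-1$ whose general point has obstructed moving part. Then this moving part has degree at most $3t+5$, and $k\mapsto w_k(W)$ agrees with a polynomial of degree at most $M$.
\end{lemma}

\begin{proof}
Let $S\subseteq H_e$ be the set of general moving parts, $p=\dim S$ and $b=d-e$. As they are obstructed, $e\le g-1$. We have $p\ge m-b\ge e-t$. Case (b) of Proposition~\ref{P-dim} would give $h\le t+1$, which is excluded. Hence $e-t\le p\le(2e+5)/3$, and so $e\le3t+5$. It follows that
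\[
 b+2p-m\le 2p-e+t\le\frac{e+10}{3}+t\le M .
\]
Let $k+M+1\le\min\{m,g\}$. By Lemma~\ref{L-vanish}, $\int_Wx^{m-k-M-1}\sigma_{I'}\Phi_I=0$ for all disjoint $I,I'$ with $|I|=M+1$ and $|I'|=k$. Now $w_j(W)$ is the average of $\int_Wx^{m-j}\sigma_{I''}$ over all sets $I''$ of size $j$. Averaging over $I$ and $I'$ therefore gives $\sum_j(-1)^j\binom{M+1}{j}w_{k+j}(W)=0$, as required.
\end{proof}

In particular, every component of $H_d$ is generically unobstructed, and so is generically smooth of dimension $n$. From now on, $Z$ denotes the closure in $Q_d$ of such a component.

\begin{lemma}\label{L-ratio}
For $0\le k\le n$ we have $\int_Zx^{n-k}\theta^k\le(g/2)^k\deg Z$.
\end{lemma}

\begin{proof}
The locus $\{s=0\}\subseteq Z\times X$ is finite over a proper closed subset of $Z$. It therefore supports an effective cycle of class $c_1(\mL)^2$. Write $c_1(\mL)=x+\gamma+d\eta$, where $\eta$ is the class of a point of $X$ and $\gamma$ has K\"unneth type $(1,1)$. Then $\gamma\eta=0$ and $\gamma^2=-2\theta\eta$; see~\cite[Ch.~VIII]{ACGH}. Removing the base point maps this locus to $Q_{d-1}$, and the ample class $x$ pulls back to $x-\eta$. Hence
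\[
 0\le\int_{Z\times X}(x-\eta)^{n-1}c_1(\mL)^2=(2d-n+1)\deg Z-2\int_Zx^{n-1}\theta .
\]
As $2d-n+1=g$, this is the case $k=1$. By the Khovanskii--Teissier inequalities~\cite[Sec.~1.6]{La}, the sequence $\int_Zx^{n-k}\theta^k$ is log-concave. It has no internal zeros because $x$ is ample. The general case follows.
\end{proof}

We recall the following form of subadjunction. Let $V$ be a component of the zero scheme of $c$ sections of line bundles $N_1,\ldots,N_c$ on a smooth variety $R$. Suppose that their differentials are independent at a general point of $V$. Then on the normalization $\nu:V^\nu\to V$ we have
\begin{equation}\label{e-subadj}
 \nu^*(K_R+N_1+\cdots+N_c)\sim K_{V^\nu}+A_V,
\end{equation}
where $A_V$ is an effective Weil divisor lying over the locus where the differentials are dependent. Indeed, the Koszul complex of the sections maps to any locally free resolution of $\mO_V$. This gives a map $\omega_V=\mathcal{E}xt^c(\mO_V,\omega_R)\to(\omega_R\otimes\bigotimes N_i)|_V$, which is an isomorphism off that locus. Compose it with the trace $\nu_*\omega_{V^\nu}\to\omega_V$.

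We apply this with $R=Q_D$ and the sections of Remark~\ref{R-embed}.

\begin{lemma}\label{L-small}
We have $\deg A_Z<\frac12\deg Z$.
\end{lemma}

\begin{proof}
Choose $n$ general points $P_1,\ldots,P_n\in X$. At a general $f\in Z$, evaluation at these points is an isomorphism on the tangent space $H^0(L_f^2)$. So $\bigwedge_i(s_1\,ds_2-s_2\,ds_1)(P_i)$ is a nonzero section, on the smooth locus of $Z^\nu$, of a twist of $K_{Z^\nu}$ by a line bundle of class $2nx$. The left-hand side of~\eqref{e-subadj} has class $2\theta-2(d-g+1)x$. Thus $2dx+2\theta-A_Z$ is numerically equivalent to an effective divisor. For $k\le g/2$, Lemma~\ref{L-ratio} and $d\le 2g$ now give
\begin{equation}\label{e-envelope}
 0\le w_k(A_Z)\le5g\,\deg Z\prod_{i=0}^{k-1}\frac1{2(1-i/g)}\le5g\,2^{-k+k^2/g}\deg Z ,
\end{equation}
where we used $1-v\ge4^{-v}$ for $0\le v\le1/2$.

By~\eqref{e-smooth}, all points of $\nu(A_Z)$ have obstructed moving part. So by Lemma~\ref{L-poly}, $w_k(A_Z)$ is a polynomial in $k$ of degree at most $M=g/20+O(1)$. We recover its value at $0$ from the nodes $k_i=\lfloor g/2\rfloor-5i$, $0\le i\le M$. These lie in $[g/4-O(1),\,g/2]$ and have mean $3g/8+O(1)$. By the inequality of arithmetic and geometric means and $M!\ge(M/\mathrm{e})^M$, the Lagrange coefficients satisfy
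\[
 \sum_{i=0}^M\frac{\prod_{j\ne i}k_j}{5^M\,i!\,(M-i)!}\le\frac{2^M\,(3g/8+O(1))^{M+1}}{5^MM!}\le g^{O(1)}(3\mathrm{e})^{g/20}.
\]
At each node, $2^{-k+k^2/g}\le2^{-3g/16+O(1)}$. Hence~\eqref{e-envelope} yields
\[
 \deg A_Z\le g^{O(1)}\,(3\mathrm{e})^{g/20}\,2^{-3g/16}\deg Z,
\]
with absolute implied constants. Since $(3\mathrm{e})^{1/20}<1.12<2^{3/16}$, the lemma follows for large $g$.
\end{proof}

\begin{lemma}\label{L-hodge}
Omit one of the $c=2(D-d)$ equations of $Q_d$ in $Q_D$, and let $V\supseteq Z$ be a component of the zero scheme of the others. Then
\[
 \deg Z-\frac{(\deg Z)^2}{\deg V}\le\deg A_Z .
\]
\end{lemma}

\begin{proof}
The $c$ differentials are independent at a general point of $Z$. So $V$ is smooth of dimension $n+1$ there, and $A_V$ does not contain $Z$. Cut by $n-1$ general members of a very ample system of class $\ell x$. By Bertini's theorem, $V^\nu$ gives a normal irreducible surface and $Z$ gives an irreducible curve on it. The normalization $C^\nu$ of this curve is the corresponding section of $Z^\nu$. Let $T$ be the minimal resolution of the surface, and let $C\subseteq T$ be the strict transform of the curve.

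Let $N$ be the pullback to $T$ of $K_{Q_D}+(c-1)x+(n-1)\ell x$. By~\eqref{e-subadj} and adjunction, $N-K_T$ is represented by a divisor $F$ that does not contain $C$ and whose non-exceptional part is effective. As $T$ is the minimal resolution, $F$ has degree at most zero on every exceptional curve. By the negativity lemma, $F$ is effective, and hence $K_T\cdot C\le N\cdot C$. Using~\eqref{e-subadj} for $Z$, we obtain
\[
 C^2=2p_a(C)-2-K_T\cdot C\ \ge\ \deg K_{C^\nu}-N\cdot C=\ell^{n-1}(\deg Z-\deg A_Z).
\]
On the other hand, the Hodge index theorem on $T$ gives
\[
 C^2\le\frac{(x\cdot C)^2}{x^2}=\ell^{n-1}\frac{(\deg Z)^2}{\deg V}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:irred}]
Nonemptiness follows from Corollary~\ref{cor:luroth}, and generic smoothness and the dimension were obtained after Lemma~\ref{L-poly}. Assume that $H_{d+1}$ is irreducible, and embed $Q_d$ in $Q_{d+1}$ by adding a base point $P$.

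Let $U$ be the open subset of $\overline{H_{d+1}}$ on which $s(P)\ne0$. Evaluation at $P$ is a $\mathrm{PGL}_2$-equivariant map $U\to\PP^1$. Translations trivialize it over the affine line, so its fibres are irreducible. Let $V$ be the closure of the fibre $\{s_1(P)=0\}$.

Let $z$ be a general point of $Z$. By~\eqref{e-smooth}, $Q_{d+1}$ is smooth of dimension $n+2$ at $z$, and $s_1(P),s_2(P)$ are part of a system of local coordinates. Near $z$, the pairs with a base point are images of points of $Q_d\times X$ near $(z,P)$, so they form a set of dimension $n+1$. Hence $Q_{d+1}$ coincides with $\overline{H_{d+1}}$ near $z$, and $Z\subseteq V$. Lemmas~\ref{L-small} and~\ref{L-hodge} now give $\deg Z>\frac12\deg V$.

This holds for the closure $Z$ of every component of $H_d$. All of these are components of the divisor of $s_2(P)$ on $V$, which has degree $\deg V$. So there is only one.
\end{proof}

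\section{Plane Models}\label{S-Plane}

A \textbf{plane model} of $X$ is a plane curve birational to $X$. Every curve has one of degree at most $g+2$. The nets provided by Brill--Noether theory have much smaller degree, but on a special curve they need not be birational. Theorem~\ref{th:exist} lets us get around this.

We use two published results. If $3d-2g-6\ge0$ and $d\le g$, then $W^2_d(X)$ has dimension at least $3d-2g-6$; see~\cite[Ch.~V]{ACGH}. For any curve $Y$, if $\dim W^1_a(Y)\ge2$, then $W^1_{a-1}(Y)$ is nonempty of dimension at least $\dim W^1_a(Y)-2$; see~\cite{FHL}.

\begin{corollary}\label{cor:plane}
Suppose that $X$ is not a double cover of a curve of genus less than $g/8$. Then $X$ has a plane model of degree at most $11g/12+8$.
\end{corollary}

\begin{proof}
We may assume $g\ge12$, as otherwise the bound exceeds $g+2$. Put $t=\lfloor g/12\rfloor$ and $d=g-t$, and suppose that $X$ has no plane model of degree at most $d$. We first show that the gonality $k$ of $X$ is at most $2t+6$.

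Take a component of $W^2_d(X)$ of dimension at least $3d-2g-6$, and remove the base points from its general member. This gives base-point-free bundles $A$ of some degree $e\le d$, with $h^0(A)\ge3$, that move in a family of dimension $w\ge e-2t-6$. None of them is birational. So $A=\psi^*A'$, where $\psi:X\to Y$ has degree $m\ge2$ and $h^0(A')=h^0(A)$. As in the proof of Proposition~\ref{P-dim}, we may assume that either $Y=\PP^1$ throughout, or $\psi$ is fixed.

In the first case $e\ge2m$ and $w\le\dim H_m-3\le m-3$. Thus $k\le m\le e-w$. In the second case $W^1_{e/m-1}(Y)$ has dimension at least $w$. By~\cite{FHL}, the gonality of $Y$ is then at most $e/m-w/2$, and again $k\le e-w$. In both cases $k\le2t+6$.

Let $f_0$ be a function of degree $k$. By Theorem~\ref{th:exist} there is an indecomposable function $f$ of degree $d_0=\lceil3(g+1)/4\rceil$. Since $k\le(g+3)/2<d_0$, we have $f_0\notin\C(f)$, and hence $\C(f,f_0)=\C(X)$. The map $(f:f_0:1)$ gives a plane model of degree at most $d_0+2t+6\le11g/12+8$.
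\end{proof}

\section*{Summary}

We have shown that, for degrees $d\ge3(g+1)/4$, the only obstruction to the existence of a function of degree $d$ on a curve of genus $g$ is the Castelnuovo--Severi inequality for a double cover. This determines the L\"uroth semigroup of every curve in that range. The cohomological relations behind the proof also gave irreducibility of the space of functions for $d\ge39g/40$ and large $g$, and the existence theorem gave plane models of degree at most $11g/12+8$, in both cases with certain double covers excluded.

We have not determined the best constants. For existence the optimal constant lies between $2/3$ and $3/4$, by Example~\ref{E-cyclic}. It would also be interesting to know whether irreducibility persists down to $3g/4$, where the excess components of Example~\ref{E-dim} appear.

\end{document}
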